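\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\mathfrak{s}_-}
\newcommand{\eps}{\varepsilon}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opU}{\mathsf{U}}
\newcommand{\opH}{\mathsf{H}}

\title[Quasi-particle bases for $A_2^{(2)}$ at levels prime to three]{Quasi-particle bases of the $A_2^{(2)}$-modules $L(k\Lambda_0)$ in the principal realization for all levels prime to three}
\author{Claude}
\date{Autonomous unpublished manuscript}

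\begin{document}

\begin{abstract}
For every positive integer $k$ not divisible by $3$, we construct a quasi-particle basis of the standard module $L(k\Lambda_0)$ of the affine Lie algebra $A_2^{(2)}$ in the principal realization. The basis consists of monomials in the Heisenberg generators and in two families of finite differences of polychromatic quasi-particles, subject to explicit difference and initial conditions. The relations behind these conditions appear after the vertex operators are reduced modulo $3$. Linear independence follows from an infinite family of Andrews--Gordon type identities of modulus $2k+6$, which we also prove.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

J. Lepowsky and S. Milne \cite{LM} observed that the principally specialized characters of standard modules for $A_1^{(1)}$ and $A_2^{(2)}$ contain products of Rogers--Ramanujan type. J. Lepowsky and R. L. Wilson \cite{LW} showed that a sum side for such a product comes from a basis of the module over its principal Heisenberg subalgebra. For $A_1^{(1)}$, bases of this kind have been known at all levels since the 1980s \cite{LW,MP}. S. Ko\v zi\'c and M. Primc \cite{KP} later found quasi-particle bases, which explain the analytic Andrews--Gordon sums.

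For $A_2^{(2)}$, the other affine Lie algebra of rank two, progress has been made one level at a time. Level three gave the identities of S. Capparelli \cite{C}. At level four, D. Nandi \cite{N} obtained spanning sets with infinitely many difference conditions, and these are bases by a theorem of M. Takigiku and S. Tsuchioka \cite{TT1}. At level five, S. Capparelli, A. Meurman and M. Primc \cite{CMP} obtained a partial list of difference conditions. To our knowledge, no basis adapted to the principal Heisenberg subalgebra has been published at any level above four. More is known about the characters: there are Andrews--Gordon type series at levels five and seven \cite{TT2}, and S. Kanade and M. C. Russell \cite{KR2} derived sum sides at all levels from the Bailey lattice.

Our starting point is the work of M. Butorac, S. Ko\v zi\'c and M. Primc \cite{BKP}. They introduced polychromatic quasi-particles and used them to construct a basis of $L(3\Lambda_0)$, which is counted by the series
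$$
\sum_{n_1,n_2\geq0}\frac{q^{2n_1^2+6n_1n_2+6n_2^2}}{(q;q)_{n_1}(q^3;q^3)_{n_2}}
=\frac1{(q^2,q^3,q^9,q^{10};q^{12})_\infty}
$$
of Kanade--Russell \cite{KR1} and K. Kur\c sung\"oz \cite{Ku}.

In this paper we construct a quasi-particle basis of $L(k\Lambda_0)$ for every level $k$, even or odd, that is not divisible by $3$. We form two families of explicit linear combinations of the quasi-particles of \cite{BKP},
$$
T^{(a)}(n)\quad(1\leq a\leq k-1)\qquad\text{and}\qquad W^{(b)}(n)\quad(1\leq b\leq c),\qquad c=\lfloor (k-1)/3\rfloor .
$$
Theorem \ref{thm:basis} says that $L(k\Lambda_0)$ has a basis of vectors
$$
\alpha(-l_1)\cdots\alpha(-l_r)\,T^{(a_1)}(-m_1)\cdots T^{(a_s)}(-m_s)\,W^{(b_1)}(-n_1)\cdots W^{(b_{s'})}(-n_{s'})\,v_{k\Lambda_0},
$$
in which the $m_i$ are even, $n_j\equiv b_j\pmod 2$, neighbouring factors $T^{(a)}$ differ in energy by at least $4a$, neighbouring factors $W^{(b)}$ differ by at least $4b$, and explicit initial conditions hold. The corresponding identity, Theorem \ref{thm:identity}, is
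\begin{multline*}
\sum_{\substack{N_1\geq\dots\geq N_{k-1}\geq N_k=0\\ M_1\geq\dots\geq M_c\geq M_{c+1}=0}}
\frac{q^{\,2\sum_iN_i^2+\sum_j(2M_j^2+M_j)+2\sum_{j\leq c}M_j(N_{k-3j}+N_{k-3j+1}+N_{k-3j+2})}}
{\prod_{i=1}^{k-1}(q^2;q^2)_{N_i-N_{i+1}}\prod_{j=1}^c(q^2;q^2)_{M_j-M_{j+1}}}\\
=\frac{(q,q^{k+2},q^{k+3};q^{k+3})_\infty\,(q^{k+1},q^{k+5};q^{2k+6})_\infty}{(q;q)_\infty}.
\end{multline*}
Levels divisible by $3$, and highest weights other than $k\Lambda_0$, are not covered; see Remark \ref{rem:three}.

The main new step is a reduction modulo $3$. The twisted Coxeter automorphism has order six, and the relations among vertex operators involve all six rotations of a point. In characteristic three only a sign survives. The vertex operator then degenerates to a free boson, and suitable finite differences of quasi-particles behave, to leading order, like the divided powers of two commuting fields $T$ and $W$ subject to
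$$
T^{(a)}(z)\,W^{(b)}(z)=0\qquad\text{for }a+3b\geq k .
$$
The precise statement is Lemma \ref{lem:relations}, and it gives a spanning set over $\CC$. To prove the identity, we construct a kernel which converts four consecutive summations on its left-hand side into one step of a Bailey chain.

Several ingredients come from earlier work. Quasi-particles, and the analysis of their matrix coefficients along diagonals, are due to B. L. Feigin and A. V. Stoyanovsky \cite{FS} and G. Georgiev \cite{G}. An interaction term similar to ours occurs in \cite{FJMMT}. The series $\tau_n$ of Section \ref{sec:relations} are soliton tau functions in the sense of \cite{DJKM}, and free bosons in prime characteristic are studied in \cite{LiMu}. The letters $T,W$ and their weights $2,3$ are borrowed from the $W_3$-algebra. The last step of the proof of the identity uses two Bailey pairs of Rogers and Slater \cite{S}, in the form given in \cite{KR2}.

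\section{Preliminaries on the vertex operator construction}\label{sec:prelim}

We use the principal realization of $A_2^{(2)}$ from \cite{L}, in the form described in \cite[Section 1]{BKP}. Let $\omega=e^{2\pi i/6}$, and let $\alpha=\alpha_1$ and $\beta=\alpha_1+\alpha_2$ be roots of $A_2$. Apart from the central element and the degree operator, the Lie algebra is spanned by the Heisenberg generators $\alpha(n)$, $n\equiv\pm1\pmod 6$, and the coefficients of
$$
X(\alpha;\zeta)=\sum_{n\in\ZZ}X(\alpha;n)\zeta^n .
$$
Moreover, $X(\beta;\zeta)=X(\alpha;\omega\zeta)$. We work with the variable $z=\zeta^{-1}$, so that the coefficient of $z^n$ raises the principal degree by $n$.

Put $\eps=2\omega-1=\sqrt{-3}$, and let $I$ be the set of positive integers prime to $6$. The basic module is
$$
V=L(\Lambda_0)=\CC[p_n:n\in I],\qquad\deg p_n=n .
$$
We scale the variables so that $\alpha(-n)=\eps p_n/6$ and $\alpha(n)=n\partial_n/\eps$, where $\partial_n=\partial/\partial p_n$. Then $X(\alpha;\zeta)$ acts on $V$ as $\frac{1+\omega}{36}Y(z)$, where
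\begin{equation}\label{eq:Y}
Y(z)=\,:\!\exp(\eps\varphi(z))\!:\,,\qquad
\varphi(z)=\sum_{n\in I}\Big(\frac{p_nz^n}{n}+2z^{-n}\partial_n\Big),
\end{equation}
and the normal ordering places the $\partial_n$ on the right. We have
\begin{equation}\label{eq:ope}
Y(z_1)Y(z_2)=\frac{(1-x)^2(1-x+x^2)}{(1+x)^2(1+x+x^2)}\,:\!Y(z_1)Y(z_2)\!:\,,\qquad x=z_2/z_1 .
\end{equation}

For $k\geq1$, we identify $L(k\Lambda_0)$ with the submodule of $V^{\otimes k}$ generated by $v_{k\Lambda_0}=1^{\otimes k}$. By complete reducibility it is a graded direct summand. Let $\sm$ be the span of the $\alpha(-n)$, $n\in I$. The module $L(k\Lambda_0)$ is free over the symmetric algebra $S(\sm)$ \cite{LW}. The graded dimension of $L(k\Lambda_0)/\sm L(k\Lambda_0)$ is the principal character
\begin{align}
\chi_k(q)&=\frac{(q,q^{k+2},q^{k+3};q^{k+3})_\infty\,(q^{k+1},q^{k+5};q^{2k+6})_\infty}{(q;q)_\infty}\label{eq:chi}\\
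&=\frac1{(q;q)_\infty}\sum_{r\in\ZZ}q^{(k+3)r(3r+1)/2-3r}\,(1-q^{6r+1});\label{eq:theta}
\end{align}
see \cite{LM} or \cite[Section 5]{KR2}. The second equality is the quintuple product identity. By \eqref{eq:chi}, $\chi_k$ counts partitions whose parts lie in a certain subset of $\{2,3,\dots\}$. Hence, for all $k\geq1$,
\begin{equation}\label{eq:bound}
\dim\big(L(k\Lambda_0)/\sm L(k\Lambda_0)\big)_d\leq\#\{\text{partitions of $d$ into parts}\geq2\}.
\end{equation}

\section{Quasi-particles for the Lie algebra $A_2^{(2)}$ at level $k$}\label{sec:qp}

Define fields $X^{(i,j)}(z)$ on $V^{\otimes k}$ by
$$
\big(1+u\,Y(z)+u'\,Y(\omega^{-1}z)\big)^{\otimes k}=\sum_{i+j\leq k}u^iu'^{\,j}\,X^{(i,j)}(z).
$$
In particular, $X^{(0,0)}(z)=1$ and $X^{(1,0)}(z)$ is a nonzero multiple of $X(\alpha;\zeta)$.

\begin{lem}\label{lem:qp}
The field $X^{(i,j)}(z)$ is a nonzero multiple of the polychromatic quasi-particle field $X(\alpha,\dots,\alpha,\beta,\dots,\beta;\zeta)$ of \cite[Section 2]{BKP}, with $i$ entries $\alpha$ and $j$ entries $\beta$. In particular, its coefficients preserve $L(k\Lambda_0)$.
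\end{lem}

\begin{proof}
The field of \cite{BKP} is defined on every standard module. It is obtained by multiplying $X(\alpha;\zeta_1)\cdots X(\beta;\zeta_{i+j})$ by the denominators coming from \eqref{eq:ope}, and then setting all $\zeta_l$ equal to $\zeta$. These denominators do not vanish there. On $V^{\otimes k}$, each operator in the product is a sum over the tensor factors. The numerator in \eqref{eq:ope} vanishes at $x=1$ and $x=\omega^{\pm1}$, so every term in which two operators act on the same tensor factor disappears. The remaining terms add up to a nonzero multiple of $X^{(i,j)}(z)$.
\end{proof}

On $V$ we introduce the finite differences
\begin{equation}\label{eq:PhiTheta}
\Phi(z)=\frac{Y(z)-1}{\eps},\qquad\Theta(z)=\frac{Y(z)+Y(\omega^{-1}z)-2}{\eps^2}.
\end{equation}

\begin{defn}\label{def:TW}
Let $T^{(a)}(z)=\sum_nT^{(a)}(-n)z^n$ be the coefficient of $y^a$ in $(1+y\Theta(z))^{\otimes k}$. Let $W^{(b)}(z)=\sum_nW^{(b)}(-n)z^n$ be the coefficient of $x^{3b}$ in $(1+x\Phi(z))^{\otimes k}$. We call $T^{(a)}(n)$ and $W^{(b)}(n)$ quasi-particles of energy $n$ and of charge $a$ and $b$, respectively.
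\end{defn}

Expanding the tensor powers gives
\begin{align*}
T^{(a)}(z)&=\eps^{-2a}\sum_{i+j\leq a}(-2)^{a-i-j}\binom{k-i-j}{a-i-j}X^{(i,j)}(z),\\
W^{(b)}(z)&=\eps^{-3b}\sum_{i\leq 3b}(-1)^{3b-i}\binom{k-i}{3b-i}X^{(i,0)}(z).
\end{align*}
By Lemma \ref{lem:qp}, these fields act on $L(k\Lambda_0)$.

\section{Quasi-particle basis of the $A_2^{(2)}$-module $L(k\Lambda_0)$}\label{sec:main}

Write $K=k-1$, $c=\lfloor K/3\rfloor$ and $x_+=\max(x,0)$.

\begin{defn}\label{def:adm}
A quasi-particle monomial
\begin{equation}\label{eq:monomial}
B=T^{(a_1)}(-m_1)\cdots T^{(a_s)}(-m_s)\,W^{(b_1)}(-n_1)\cdots W^{(b_{s'})}(-n_{s'}),\qquad s,s'\geq0,
\end{equation}
is \emph{admissible} if the following conditions hold for all $i$ and $j$:
\begin{align}
&1\leq a_1\leq\dots\leq a_s\leq K,\qquad 1\leq b_1\leq\dots\leq b_{s'}\leq c,\label{eq:c1}\\
&m_i\equiv0\pmod 2,\qquad n_j\equiv b_j\pmod 2,\label{eq:c2}\\
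&m_i\geq m_{i+1}+4a_i\ \text{ if }a_i=a_{i+1},\qquad n_j\geq n_{j+1}+4b_j\ \text{ if }b_j=b_{j+1},\label{eq:c3}\\
&m_i\geq m_i^\circ,\qquad n_j\geq n_j^\circ,\label{eq:c4}
\end{align}
where
$$
m_i^\circ=2a_i+4a_i(s-i)+2\sum_{j=1}^{s'}(a_i+3b_j-K)_+,\qquad n_j^\circ=3b_j+4b_j(s'-j).
$$
\end{defn}

Here \eqref{eq:c3} are the difference conditions and \eqref{eq:c4} are the initial conditions. Our main result is the following.

\begin{thm}\label{thm:basis}
Let $k$ be a positive integer not divisible by $3$. The vectors
\begin{equation}\label{eq:vectors}
\alpha(-l_1)\cdots\alpha(-l_r)\,B\,v_{k\Lambda_0},
\end{equation}
where $r\geq0$, $l_1\geq\dots\geq l_r$ are positive integers prime to $6$, and $B$ is an admissible quasi-particle monomial, form a basis of $L(k\Lambda_0)$.
\end{thm}

We shall see that the admissible monomials are counted by the series
\begin{equation}\label{eq:Z}
Z_k(q)=\sum_{\substack{N_1\geq\dots\geq N_K\geq0\\ M_1\geq\dots\geq M_c\geq0}}
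\frac{q^{\,2\sum_{i=1}^KN_i^2+\sum_{j=1}^c\left(2M_j^2+M_j+2M_j(N_{k-3j}+N_{k-3j+1}+N_{k-3j+2})\right)}}
{\prod_{i=1}^K(q^2;q^2)_{N_i-N_{i+1}}\prod_{j=1}^c(q^2;q^2)_{M_j-M_{j+1}}},
\end{equation}
where $N_{K+1}=M_{c+1}=0$.

\begin{thm}\label{thm:identity}
If $k$ is a positive integer not divisible by $3$, then $Z_k(q)=\chi_k(q)$.
\end{thm}

\begin{example}
For $k=2$ there is only $T^{(1)}$, with even energies that differ by at least $4$, and Theorem \ref{thm:identity} is the first Rogers--Ramanujan identity in base $q^2$. For $k=4$ the quasi-particles are $T^{(1)},T^{(2)},T^{(3)},W^{(1)}$, and we obtain Nandi's first product:
$$
\sum_{\substack{N_1\geq N_2\geq N_3\geq0\\M\geq0}}
\frac{q^{2(N_1^2+N_2^2+N_3^2)+2M^2+M+2M(N_1+N_2+N_3)}}{(q^2;q^2)_{M}\prod_{i=1}^3(q^2;q^2)_{N_i-N_{i+1}}}
=\frac1{(q^2,q^3,q^4,q^{10},q^{11},q^{12};q^{14})_\infty}.
$$
\end{example}

Both theorems are trivial for $k=1$. Section \ref{sec:relations} contains the relations needed for spanning. Theorem \ref{thm:identity} is proved in Section \ref{sec:identity}, which is independent of Section \ref{sec:relations}, and Theorem \ref{thm:basis} is proved in Section \ref{sec:proof}.

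\section{Relations for quasi-particles modulo three}\label{sec:relations}

By Chevalley's extension theorem, $\CC$ has a valuation ring $\OO$ whose maximal ideal $\mm$ contains $3$. We fix one. The residue field $\FF=\OO/\mm$ has characteristic $3$, and we have $\eps\in\mm$ and $\omega\equiv-1\pmod\mm$. Every nonzero complex polynomial has a scalar multiple with coefficients in $\OO$ and nonzero reduction.

Write each odd positive integer as $m=3^in$ with $n\in I$, and put $\pi_m=p_n^{3^i}$. Let $F_r\subset\FF[p_n:n\in I]$ be the span of the products of at most $r$ of the monomials $\pi_m$, with $F_r=0$ for $r<0$. Each $\partial_n\pi_m$ is a constant in characteristic $3$, so
\begin{equation}\label{eq:filtration}
F_0=\FF,\qquad F_rF_{r'}\subset F_{r+r'},\qquad\partial_nF_r\subset F_{r-1}.
\end{equation}

\begin{lem}\label{lem:reduction}
The coefficients of $\Phi(z)$ and $\Theta(z)$ preserve $\OO[p_n:n\in I]$. There is a series
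$$
\xi(z)=\sum_{m>0\ \mathrm{odd}}\kappa_m\pi_mz^m,\qquad\kappa_m=\pm1,\quad\kappa_1=1,
$$
such that, modulo $\mm$, the coefficients of $\Phi(z)-\xi(z)$ map $F_r$ into $F_r$, and the coefficients of $\Theta(z)-\xi(z)^2$ map $F_r$ into $F_{r+1}$.
\end{lem}

\begin{proof}
We compute inside the normal ordering, treating the $p_n$ and $\partial_n$ as commuting variables. Let $\mathrm{s}(r)$ be the sum of the ternary digits of $r$. By Legendre's formula, $\eps^r/r!$ equals $\eps^{\mathrm{s}(r)}$ times a unit of $\OO$. Hence $\Phi(z)=\sum_{r\geq1}\eps^{r-1}\varphi(z)^r/r!$ has coefficients in $\OO$, and only the terms with $r=3^i$ survive modulo $\mm$. For these terms $\eps^{r-1}/r!$ is a rational unit, so
\begin{equation}\label{eq:dwork}
\Phi(z)\equiv\varphi(z)\pm\varphi(z)^3\pm\varphi(z)^9\pm\cdots\pmod\mm .
\end{equation}
Since $\varphi$ is odd in $z$, it follows that $\Phi(\omega^{-1}z)\equiv\Phi(-z)\equiv-\Phi(z)$.

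For $n\in I$ we have $1+\omega^{\pm n}\in\eps\OO$. Thus $\psi(z)=(\varphi(z)+\varphi(\omega^{-1}z))/\eps$ is linear in the $p_n$ and $\partial_n$, with coefficients in $\OO$. The identity $A+A'-2=(AA'-1)-(A-1)(A'-1)$ gives
$$
\Theta(z)=\frac{\exp(\eps^2\psi(z))-1}{\eps^2}-\Phi(z)\Phi(\omega^{-1}z).
$$
So $\Theta(z)$ has coefficients in $\OO$, and $\Theta(z)\equiv\psi(z)+\Phi(z)^2\pmod\mm$.

In characteristic $3$, cubing is additive and $\partial_n^3$ acts as zero on polynomials. Let $\xi(z)$ be the part of \eqref{eq:dwork} which involves the $p_n$, and put $D(z)=2\sum_{n\in I}z^{-n}\partial_n$. Then, as operators modulo $\mm$,
$$
\Phi=\xi+D,\qquad\Theta=\xi^2+2\xi D+D^2+\psi .
$$
The lemma now follows from \eqref{eq:filtration}.
\end{proof}

For $n\geq0$ put
$$
\tau_n=\big(1+x_1\Phi(z_1)+y_1\Theta(z_1)\big)\cdots\big(1+x_n\Phi(z_n)+y_n\Theta(z_n)\big)\cdot1 .
$$
This is a formal power series in the $x_i$, the $y_i$ and $z_1,z_2/z_1,\dots,z_n/z_{n-1}$. Its coefficients lie in $\OO[p_l:l\in I]$, and it equals $1$ when all $x_i$ and $y_i$ vanish. We write $\tau_n(0)$ for its value at $p_1=p_5=\dots=0$. Taking the tensor power over the ring of power series, we have
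\begin{equation}\label{eq:tauk}
\tau_n^{\otimes k}=\big(1+x_1\Phi(z_1)+y_1\Theta(z_1)\big)^{\otimes k}\cdots\big(1+x_n\Phi(z_n)+y_n\Theta(z_n)\big)^{\otimes k}\,v_{k\Lambda_0}.
\end{equation}
By Lemma \ref{lem:qp}, the coefficients of \eqref{eq:tauk} lie in $L(k\Lambda_0)$.

We give $x_i$ \emph{weight} $1$ and $y_i$ \emph{weight} $2$. Let $[\pi_m]$ denote the coefficient of the monomial $\pi_m$, and define
\begin{align*}
t_j(\tau_n)&=-\kappa_{j-1}\,[\pi_{j-1}]\,\partial_1\log\tau_n &&(j=2,4,6,\dots),\\
w_j(\tau_n)&=-\kappa_{j-2}\,[\pi_{j-2}]\,\partial_1^2\log\tau_n&&(j=3,5,7,\dots).
\end{align*}
These series have coefficients in $\OO$, because $\partial_1\log\tau_n=\partial_1\tau_n/\tau_n$.

\begin{lem}\label{lem:coordinates}
Modulo $\mm$ we have
\begin{align*}
t_j(\tau_n)&\equiv\sum_{i=1}^n(x_i^2+y_i)z_i^j+(\text{terms of weight}>2),\\
w_j(\tau_n)&\equiv\sum_{i=1}^nx_i^3z_i^j+(\text{terms of weight}>3).
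\end{align*}
\end{lem}

\begin{proof}
Work modulo $\mm$. Put $\xi_i=\xi(z_i)$ and $\tau^\circ=\prod_i(1+x_i\xi_i+y_i\xi_i^2)$. By Lemma \ref{lem:reduction}, the parts of weight $r$ of $\tau_n$ and $\tau^\circ$ have coefficients in $F_r$ and agree modulo $F_{r-1}$. The same then holds for $1/\tau_n$ and $1/\tau^\circ$. By \eqref{eq:filtration}, the parts of weight $r$ of $\partial_1\tau_n/\tau_n$ and $\partial_1\tau^\circ/\tau^\circ$ agree modulo $F_{r-2}$. After a further application of $\partial_1$ they agree modulo $F_{r-3}$. Since $[\pi_m]$ annihilates $F_0$, we may replace $\tau_n$ by $\tau^\circ$ in the weights under consideration.

As $\partial_1\xi_i=z_i$, we have, up to terms of weight greater than $3$,
\begin{align*}
\frac{\partial_1\tau^\circ}{\tau^\circ}&=\sum_iz_i\,\frac{x_i+2y_i\xi_i}{1+x_i\xi_i+y_i\xi_i^2}
=\sum_iz_i\big(x_i-(x_i^2+y_i)\xi_i+x_i^3\xi_i^2\big),\\
\partial_1\Big(\frac{\partial_1\tau^\circ}{\tau^\circ}\Big)&=-\sum_iz_i^2\big(x_i^2+y_i+x_i^3\xi_i\big).
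\end{align*}
It remains to use $[\pi_m]\,\xi_i=\kappa_mz_i^m$.
\end{proof}

From now on $t=(t_2,t_4,\dots)$ and $w=(w_3,w_5,\dots)$ also denote independent variables. The variable with index $j$ has degree $j$. Each $t_j$ has weight $2$, and each $w_j$ has weight $3$. We write $\delta(z)$ for the sequence $(z^j)_j$, with $j$ running over the indices of $t$ or of $w$ as appropriate. We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] For $n$ large, any given finite set of the sums $\sum_{i=1}^n(x_i^2+y_i)z_i^j$ and $\sum_{i=1}^nx_i^3z_i^j$ is algebraically independent over $\FF(z_1,\dots,z_n)$.
\end{itemize}
Indeed, by the Vandermonde determinant these sums are linearly independent linear forms in the algebraically independent elements $x_i^2+y_i$ and $x_i^3$.

Let $\mathcal D_{k,d}$ be the space of linear functionals on $V^{\otimes k}$ which are supported in degree $d$ and vanish on $\sm V^{\otimes k}$.

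\begin{lem}\label{lem:polynomial}
For every $\ell\in\mathcal D_{k,d}$ there is a polynomial $P\in\CC[t,w]$ such that
\begin{equation}\label{eq:P}
\ell(\tau_n^{\otimes k})=\tau_n(0)^k\,P\big(t(\tau_n),w(\tau_n)\big)\qquad\text{for all }n\geq0 .
\end{equation}
If $\ell$ does not vanish on $L(k\Lambda_0)$, then $P\neq0$.
\end{lem}

\begin{proof}
In this proof $k$ runs over all positive integers. For $\ell\in\mathcal D_{k,d}$ consider the sequence of power series
$$
f_\ell=\big(\ell(\tau_n^{\otimes k})/\tau_n(0)^k\big)_{n\geq0},
$$
and let $\mathcal P_{k,d}$ be the space of these sequences. If $\ell'\in\mathcal D_{k',d'}$, then $\ell\otimes\ell'\in\mathcal D_{k+k',d+d'}$ and $f_{\ell\otimes\ell'}=f_\ell f_{\ell'}$. Taking for $\ell'$ the constant term on $V$ shows that $\mathcal P_{k,d}\subset\mathcal P_{k+1,d}$. So $\mathcal P_d=\bigcup_k\mathcal P_{k,d}$ is a vector space, and $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$. The sequence $f_\ell$ depends only on the restriction of $\ell$ to $L(k\Lambda_0)$. By \eqref{eq:bound}, $\dim\mathcal P_d$ is therefore at most the number of monomials of degree $d$ in $t,w$.

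We claim that the sequences $(t_j(\tau_n))_n$ and $(w_j(\tau_n))_n$ lie in $\mathcal P_j$. Each of them is obtained by evaluating a multiple $f(\tau)$ of a Taylor coefficient of $\log\tau$ of degree $j$ and of some order $r\geq2$. For an arbitrary power series $\tau$ in the $p_l$ with $\tau(0)\neq0$, the expression $\tau(0)^rf(\tau)$ is a homogeneous polynomial of degree $r$ in the coefficients of $\tau$. Hence it equals $\ell(\tau^{\otimes r})$ for a symmetric functional $\ell$ on $V^{\otimes r}$ supported in degree $j$. Since $r\geq2$, this expression does not change when $\tau$ is multiplied by $\exp(up_l)$. Differentiating at $u=0$ shows that the symmetric functional $\ell\circ\alpha(-l)$ vanishes on all $r$-th tensor powers, and so is zero. Thus $\ell\in\mathcal D_{r,j}$, as claimed.

Consequently the monomials of degree $d$ in $t,w$ give elements of $\mathcal P_d$. These elements are linearly independent. Otherwise we could scale a relation so that it has coefficients in $\OO$ and nonzero reduction, and by Lemma \ref{lem:coordinates} the part of lowest weight of that reduction would contradict $(*)$. By the dimension bound they form a basis of $\mathcal P_d$, which proves \eqref{eq:P}.

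Finally, suppose that $P=0$. Taking the coefficient of $x_1\cdots x_n$ in \eqref{eq:tauk}, we see that $\ell$ annihilates the coefficients of
$$
(X^{(1,0)}(z_1)-k)\cdots(X^{(1,0)}(z_n)-k)\,v_{k\Lambda_0}
$$
for all $n$. By induction on $n$, it annihilates all vectors $X(\alpha;j_1)\cdots X(\alpha;j_n)v_{k\Lambda_0}$. By the Poincar\'e--Birkhoff--Witt theorem these vectors span $L(k\Lambda_0)$ modulo $\sm L(k\Lambda_0)$. So $\ell$ vanishes on $L(k\Lambda_0)$.
\end{proof}

Suppose that $\ell\in\mathcal D_{k,d}$ does not vanish on $L(k\Lambda_0)$. We rescale $\ell$ so that $P$ has coefficients in $\OO$ and nonzero reduction $\overline P\in\FF[t,w]$. Let $h$ be the lowest weight occurring in $\overline P$, and let $P^\flat$ be the part of $\overline P$ of weight $h$. By \eqref{eq:P} and Lemma \ref{lem:coordinates}, the series $\ell(\tau_n^{\otimes k})$ has coefficients in $\OO$, and
\begin{equation}\label{eq:lowest}
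\big(\text{part of weight $h$ of }\ell(\tau_n^{\otimes k})\big)\equiv
P^\flat\Big(\sum_{i=1}^n(x_i^2+y_i)\delta(z_i),\ \sum_{i=1}^nx_i^3\delta(z_i)\Big)\pmod\mm .
\end{equation}
The \emph{$w$-length} of a monomial is the number of its factors $w_j$, counted with multiplicity, and the \emph{$t$-length} is defined in the same way. Let $\mu$ be the smallest $w$-length occurring in $P^\flat$, and let $R$ be the part of $P^\flat$ of $w$-length $\mu$. We call $R$ the \emph{leading form} of $\ell$. All its monomials have $t$-length $(h-3\mu)/2$.

The next lemma is the dual form of the relations $T^{(a)}(z)W^{(b)}(z)=0$ described in the Introduction.

\begin{lem}\label{lem:relations}
If $k$ is not divisible by $3$, then the leading form $R$ has the following property:
\begin{equation}\label{eq:relations}
\text{the coefficient of $\eta^a\sigma^b$ in }R\big(t+\eta\delta(z),\,w+\sigma\delta(z)\big)\text{ is zero whenever }a+3b>K .
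\end{equation}
\end{lem}

\begin{proof}
Let $R_{a,b}\in\FF[t,w,z]$ be the coefficient in question, and define $P^\flat_{a,b}$ in the same way. By \eqref{eq:tauk}, the left-hand side of \eqref{eq:lowest} has ordinary total degree at most $k$ in the pair $(x_1,y_1)$. Applying $(*)$ to the sums over $i=2,\dots,n$, we conclude that
\begin{equation}\label{eq:degree}
\sum_{a',b'}P^\flat_{a',b'}\,(x^2+y)^{a'}x^{3b'}\quad\text{has total degree at most $k$ in $(x,y)$.}
\end{equation}

Suppose that $R_{a,b}\neq0$. Consider the part of \eqref{eq:degree} which has weight $2a+3b$ in $x,y$ and $w$-length $\mu-b$. Only pairs with $2a'+3b'=2a+3b$ can contribute. Those with $b'<b$ do not, because all monomials of $P^\flat_{a',b'}$ have $w$-length at least $\mu-b'$. Those with $b'>b$ satisfy $b'\geq b+2$. So this part is congruent to
$$
R_{a,b}\,x^{3b}(x^2+y)^a\quad\text{modulo }x^{3b+6}.
$$
In it, the monomial $x^{3b}y^a$ has coefficient $R_{a,b}$, and therefore $a+3b\leq k$. If $3\nmid a$, then $x^{3b+2}y^{a-1}$ has the nonzero coefficient $aR_{a,b}$, and therefore $a+3b+1\leq k$. If $3\mid a$, then $a+3b\neq k$ because $3\nmid k$. In both cases $a+3b\leq K$.
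\end{proof}

\begin{rem}\label{rem:three}
The substitution $\eta=x^2+y$, $\sigma=x^3$ turns $\eta^3-\sigma^2$ into $y^3$ in characteristic $3$. For this reason \eqref{eq:degree} does not exclude $a+3b=k$ when $3\mid k$. The hypothesis on $k$ cannot simply be dropped from Theorem \ref{thm:basis}: for $k=3$ all admissible monomials have even degree, whereas $\chi_3=1+q^2+q^3+\cdots$. Level three is the subject of \cite{BKP}. We do not obtain bases for $k=6,9,\dots$.
\end{rem}

\section{Proof of Theorem \ref{thm:identity}}\label{sec:identity}

Let $k\geq2$, and write $K=3c+e$ with $e\in\{0,1\}$. In this section $Q=q^2$, $(q)_n=(q;q)_n$ and $(Q)_n=(Q;Q)_n$. The reciprocals of $(q)_n$ and $(Q)_n$ are zero for $n<0$. We shall use the following limiting case of the $q$-Chu--Vandermonde sum, in base $q$ and in base $Q$:
\begin{equation}\label{eq:durfee}
\sum_n\frac{q^{(n-i)(n-j)}}{(q)_{L-n}(q)_{n-i}(q)_{n-j}}=\frac1{(q)_{L-i}(q)_{L-j}}\qquad(i,j,L\in\ZZ).
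\end{equation}

On functions $f\colon\ZZ_{\geq0}^2\to\ZZ[[q]]$ define operators
\begin{align*}
(\opS f)(N,M)&=\sum_{n=0}^N\frac{Q^{n^2+Mn}}{(Q)_{N-n}}\,f(n,M),&
(\opU f)(N,M)&=\sum_{m\geq M}\frac{q^{2m^2+m}}{(Q)_{m-M}}\,f(N,m),
\end{align*}
and put $\langle f\rangle=\lim_{N\to\infty}f(N,0)$ when this limit exists. All limits are $q$-adic. Let $f_0(N,M)=1/(Q)_N$. Performing the summations in \eqref{eq:Z} in the order $N_K,N_{K-1},N_{K-2},M_1,N_{K-3},\dots$, we obtain
\begin{equation}\label{eq:transfer}
Z_k(q)=(Q)_\infty\,\big\langle\opS^e(\opU\opS^3)^cf_0\big\rangle .
\end{equation}

For $L\geq0$ we introduce the kernel
\begin{equation}\label{eq:kernel}
\Psi_L(N,M)=\frac{(q^{2L-2M+1};Q)_N}{(Q)_N\,(q)_{L+2N}\,(q)_{L-2M}},
\end{equation}
which is zero for $L<2M$.

\begin{lem}\label{lem:S2}
We have
$$
(\opS^2\Psi_L)(N,M)=\sum_{l=0}^L\frac{q^{l(l-2M)}}{(q)_{L-l}}\,\Psi_l(N,M).
$$
\end{lem}

\begin{proof}
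The terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR} can be written as
$$
\frac{(aQ/bb';Q)_N}{(Q,aQ/b,aQ/b';Q)_N}
=\sum_{r=0}^N\frac{(-1)^rQ^{\binom r2}\,(aQ/bb')^r}{(Q)_{N-r}(aQ;Q)_{N+r}}\cdot
\frac{(1-aQ^{2r})\,(a,b,b';Q)_r}{(1-a)\,(Q,aQ/b,aQ/b';Q)_r}.
$$
For $J=L-2M\geq0$, take $a=Q^M$, $b=q^{-J}$, $b'=q^{1-J}$, and use
\begin{equation}\label{eq:reverse}
(q^{-J};q)_{2r}=q^{-2rJ+\binom{2r}2}\,(q)_J/(q)_{J-2r}.
\end{equation}
The result, which holds trivially for $L<2M$ as well, is
\begin{equation}\label{eq:expansion}
\Psi_L(N,M)=\sum_{r\geq0}\frac{g_r(M)}{(q)_{L+2r}(q)_{L-2M-2r}\,(Q)_{N-r}(Q)_{N+M+r}}.
\end{equation}
Here $g_0(M)=(Q)_M$ and
$$
g_r(M)=(-1)^rq^{3r^2+2Mr-r}\,(1-Q^{M+2r})\,(Q)_{M+r-1}/(Q)_r\qquad(r\geq1).
$$
These coefficients depend neither on $L$ nor on $N$.

By \eqref{eq:durfee} in base $Q$, with $i=r$ and $j=-M-r$, the operator $\opS$ multiplies the $r$-th term of \eqref{eq:expansion} by $Q^{r(r+M)}$. By \eqref{eq:durfee} in base $q$, with $i=-2r$ and $j=2M+2r$, the summation over $l$ in the lemma multiplies the same term by $q^{4r(r+M)}=Q^{2r(r+M)}$.
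\end{proof}

\begin{lem}\label{lem:US}
We have
$$
\sum_{m\geq M}\frac{q^{\binom{L-2m}2}}{(Q)_{m-M}}\,(\opS\Psi_L)(N,m)=\Psi_L(N,M).
$$
\end{lem}

\begin{proof}
We may assume that $J=L-2M\geq0$. Write $J=2s+\nu$ with $\nu\in\{0,1\}$, and put
$$
B=q^{L+1+\nu},\qquad C=q^{L+2-\nu},\qquad A=BQ^s=q^{2L-2M+1},\qquad\theta=C/A=q^{1-2\nu-2s}.
$$
Then
\begin{equation}\label{eq:params}
(q)_{L+2n}=(q)_L\,(B,C;Q)_n,\qquad(q^{-J};q)_{2i}=(Q^{-s},\theta;Q)_i,\qquad q^{\binom J2}\theta^s=1 .
\end{equation}

The nonzero terms of the sum have $m=M+i$ with $0\leq i\leq s$. Put $A_i=AQ^{-i}$, so that $BC/A_i=Q^{m+1}$ and $B/A_i=Q^{i-s}$. Then
\begin{align*}
(q)_L(q)_{J-2i}\,(\opS\Psi_L)(N,m)
&=\sum_{n=0}^N\frac{Q^{n^2-n}(BC/A_i)^n\,(A_i;Q)_n}{(Q)_{N-n}\,(Q,B,C;Q)_n}\\
&=\frac1{(Q,C;Q)_N}\sum_{j=0}^N\frac{(Q^{-N},Q^{i-s};Q)_j}{(Q,B;Q)_j}\,(CQ^N)^j .
\end{align*}
The second equality is Jackson's transformation \cite[(III.4)]{GR}, in the form
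$$
{}_2\phi_1(Q^{-N},B/A_i;B;Q,CQ^N)=(C;Q)_N\;{}_2\phi_2(Q^{-N},A_i;B,C;Q,BCQ^N/A_i).
$$
By \eqref{eq:reverse} and \eqref{eq:params},
$$
\frac{q^{\binom{J-2i}2}}{(q)_{J-2i}}=\frac{\theta^{-s}\,(Q^{-s},\theta;Q)_i\,Q^i}{(q)_J}.
$$
Also $(Q^{-s};Q)_i(Q^{i-s};Q)_j=(Q^{-s};Q)_j(Q^{j-s};Q)_i$. Hence the left-hand side of the lemma equals
$$
\frac{\theta^{-s}}{(q)_L(q)_J\,(Q,C;Q)_N}\sum_{j=0}^{\min(N,s)}\frac{(Q^{-N},Q^{-s};Q)_j}{(Q,B;Q)_j}\,(CQ^N)^j
\sum_{i=0}^{s-j}\frac{(Q^{j-s},\theta;Q)_i}{(Q)_i}\,Q^i .
$$
The inner sum is $\theta^{s-j}$, by the $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} with lower parameter $0$. Together with the factor $\theta^{-s}$, the sum over $j$ then becomes
$$
{}_2\phi_1(Q^{-N},Q^{-s};B;Q,AQ^N)=(A;Q)_N/(B;Q)_N,
$$
by \cite[(II.7)]{GR}. The result is $\Psi_L(N,M)$.
\end{proof}

For a sequence $\gamma=(\gamma_L)_{L\geq0}$ put
$$
(\opH\gamma)_L=\sum_{l=0}^L\frac{q^{\binom{l+1}2}}{(q)_{L-l}}\,\gamma_l .
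$$
Apply $\opU\opS$ to Lemma \ref{lem:S2}, and note that $\opS$ commutes with multiplication by functions of $M$. Since
$$
2m^2+m+l(l-2m)=\binom{l+1}2+\binom{l-2m}2,
$$
Lemma \ref{lem:US} gives the intertwining relation
\begin{equation}\label{eq:intertwine}
\opU\opS^3\,\Psi_L=(\opH\Psi)_L .
\end{equation}

As $L\to\infty$, the function $\Psi_L$ tends pointwise to $f_0/(q)_\infty^2$. Modulo any fixed power of $q$, the series $\langle\opS^e(\opU\opS^3)^cf\rangle$ involves only finitely many values of $f$, because $K\geq1$. So \eqref{eq:transfer} and \eqref{eq:intertwine} imply
\begin{equation}\label{eq:chain}
Z_k(q)=\frac{(q)_\infty^2}{(Q)_\infty}\,\lim_{L\to\infty}\big(\opH^c\gamma^{(e)}\big)_L,
\qquad\text{where}\quad\gamma^{(e)}_L=(Q)_\infty^2\,\langle\opS^e\Psi_L\rangle .
\end{equation}

We now compute $\gamma^{(0)}$ and $\gamma^{(1)}$. Put
$$
C^{(j)}_L=\sum_{r\in\ZZ}\frac{(-1)^rq^{jr^2-r}}{(q)_{L-2r}(q)_{L+2r}}.
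$$
Since $g_r(0)=(-1)^rq^{3r^2-r}(1+q^{2r})$ for $r\geq1$, the expansion \eqref{eq:expansion} shows that $\gamma^{(e)}=C^{(3+2e)}$. For $e=0$ we can also let $N\to\infty$ in \eqref{eq:kernel}, which gives
\begin{equation}\label{eq:gamma0}
\gamma^{(0)}_L=C^{(3)}_L=\frac1{(q)_L\,(q;Q)_L}=\frac{(-q;q)_L}{(q)_{2L}}.
\end{equation}
Replacing $q$ by $1/q$ in this identity of rational functions yields $C^{(1)}_L=q^{\binom L2}C^{(3)}_L$. By \eqref{eq:durfee}, $C^{(5)}_L=\sum_lq^{l^2}C^{(1)}_l/(q)_{L-l}$. Therefore
\begin{equation}\label{eq:gamma1}
\gamma^{(1)}=\opH\gamma',\qquad\text{where}\quad\gamma'_L=\frac{q^{L^2-L}(-q;q)_L}{(q)_{2L}}.
\end{equation}

Finally, for $\rho\geq2$ put
$$
E^{(\rho)}_L=(-q;q)_L\sum_{r\in\ZZ}\frac{q^{\rho r(3r+1)/2-3r}\,(1-q^{6r+1})}{(q)_{L-3r}\,(q)_{L+3r+1}}.
$$
We need two known facts. First, Slater's Bailey pairs A(1) and A(7) \cite{S}, written relative to $a=q$ as in \cite[Table 1, pairs 1 and 3]{KR2}, state that
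$$
E^{(4)}=\gamma^{(0)}\qquad\text{and}\qquad E^{(2)}=\gamma' .
$$
Second, Bailey's lemma \cite{A} with $a=q$, $\rho_1=-q$, $\rho_2\to\infty$ (the move (F2) of \cite{KR2}) states that the sequence
$$
L\mapsto\frac{(-q;q)_L}{(q)_{L-j}(q)_{L+j+1}}
$$
is an eigenvector of $\opH$ with eigenvalue $q^{j(j+1)/2}$. This holds for all $j\in\ZZ$, by the symmetry $j\mapsto-1-j$. Taking $j=3r$ gives $\opH E^{(\rho)}=E^{(\rho+3)}$.

For $e=0$ we have $k+3=4+3c$, and for $e=1$ we have $k+3=2+3(c+1)$. In both cases \eqref{eq:gamma0} and \eqref{eq:gamma1} give $\opH^c\gamma^{(e)}=E^{(k+3)}$. By \eqref{eq:chain},
$$
Z_k(q)=\frac{(-q;q)_\infty}{(Q)_\infty}\sum_{r\in\ZZ}q^{(k+3)r(3r+1)/2-3r}(1-q^{6r+1}).
$$
Since $(-q;q)_\infty/(Q)_\infty=1/(q)_\infty$, this is $\chi_k(q)$ by \eqref{eq:theta}. \qed

\section{Proof of Theorem \ref{thm:basis}}\label{sec:proof}

We first derive the conditions of Definition \ref{def:adm} from \eqref{eq:relations}, by a version of the argument of \cite{FS} which works in any characteristic. We then deduce the spanning property, and finally count the spanning vectors.

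Observe that \eqref{eq:c2}--\eqref{eq:c4} hold if and only if
\begin{equation}\label{eq:excess}
m_i=m_i^\circ+2r_i,\qquad n_j=n_j^\circ+2r'_j,
\end{equation}
where the $r_i$ and $r'_j$ are nonnegative integers such that $r_i\geq r_{i+1}$ when $a_i=a_{i+1}$, and $r'_j\geq r'_{j+1}$ when $b_j=b_{j+1}$.

\subsection{Difference and initial conditions}

\begin{lem}\label{lem:gordon}
Let $R\in\FF[t,w]$ be a nonzero polynomial which is homogeneous for the $t$-length and for the $w$-length, and which satisfies \eqref{eq:relations}. Then there are integers $a_i,m_i$ $(1\leq i\leq s)$ and $b_j,n_j$ $(1\leq j\leq s')$ satisfying \eqref{eq:c1}--\eqref{eq:c4} such that the monomial $\prod_i\eta_i^{a_i}z_i^{m_i}\prod_j\sigma_j^{b_j}u_j^{n_j}$ has a nonzero coefficient in
\begin{equation}\label{eq:Rpoints}
R\Big(\sum_{i=1}^s\eta_i\delta(z_i),\ \sum_{j=1}^{s'}\sigma_j\delta(u_j)\Big).
\end{equation}
\end{lem}

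\begin{proof}
Put $Z_i=z_i^2$, $U_j=u_j^2$ and $\mathbf d(Z)=(1,Z,Z^2,\dots)$. In the first argument of $R$ we have $\delta(z_i)=z_i^2\mathbf d(Z_i)$, and in the second $\delta(u_j)=u_j^3\mathbf d(U_j)$. So the coefficient of $\prod_i\eta_i^{a_i}\prod_j\sigma_j^{b_j}$ in \eqref{eq:Rpoints} is $\prod_iz_i^{2a_i}\prod_ju_j^{3b_j}$ times the coefficient $f_{\mathbf a,\mathbf b}\in\FF[Z,U]$ of the same monomial in
\begin{equation}\label{eq:Rnormalized}
R\Big(\sum_i\eta_i\mathbf d(Z_i),\ \sum_j\sigma_j\mathbf d(U_j)\Big).
\end{equation}
By the Vandermonde determinant, \eqref{eq:Rnormalized} is nonzero when the number of points is large. Hence $f_{\mathbf a,\mathbf b}\neq0$ for some weakly increasing sequences $\mathbf a,\mathbf b$ of positive integers. There are finitely many such pairs, since $\sum_ia_i$ and $\sum_jb_j$ are fixed. Choose one for which $\sum_ia_i^2+\sum_jb_j^2$ is maximal, and write $f=f_{\mathbf a,\mathbf b}$. By \eqref{eq:relations} we have $a_i\leq K$ and $3b_j\leq K$, which is \eqref{eq:c1}.

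Let $\mathbf d[Z,Z']=(\mathbf d(Z')-\mathbf d(Z))/(Z'-Z)$. This is a sequence of polynomials. We establish two divisibility properties of $f$.

\emph{Two quasi-particles of the same family.} Let $i<i'$, so that $a=a_i\leq a_{i'}$. In \eqref{eq:Rnormalized}, take the coefficient of the prescribed powers of all the variables $\eta$ and $\sigma$ other than $\eta_i,\eta_{i'}$. We obtain a homogeneous polynomial $G(\eta_i,\eta_{i'})$ of degree $a_i+a_{i'}$. A monomial of $G$ with an exponent smaller than $a$ would contradict the maximality of $(\mathbf a,\mathbf b)$. So $G$ is divisible by $(\eta_i\eta_{i'})^a$. Put
$$
\Delta=Z_{i'}-Z_i,\qquad\lambda=\eta_i+\eta_{i'},\qquad\lambda'=\Delta\,\eta_{i'} .
$$
Since $\eta_i\mathbf d(Z_i)+\eta_{i'}\mathbf d(Z_{i'})=\lambda\,\mathbf d(Z_i)+\lambda'\,\mathbf d[Z_i,Z_{i'}]$, we have $G\in\FF[Z,U][\lambda,\lambda']$. Over the field $\FF(Z,U)$, the polynomial $G$ is divisible by
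$$
\lambda'^{\,a}(\lambda'-\Delta\lambda)^a=(-1)^a\Delta^{2a}(\eta_i\eta_{i'})^a .
$$
This divisor is monic in $\lambda'$, so the quotient also lies in $\FF[Z,U][\lambda,\lambda']$. Therefore $(Z_i-Z_{i'})^{2a_i}$ divides $f$. In the same way, $(U_j-U_{j'})^{2b_j}$ divides $f$ for $j<j'$.

\emph{Two quasi-particles of different families.} Write
$$
\eta_i\mathbf d(Z_i)=\eta_i\mathbf d(U_j)+\eta_i(Z_i-U_j)\,\mathbf d[U_j,Z_i].
$$
By \eqref{eq:relations}, in a term of \eqref{eq:Rnormalized} which contains $\sigma_j^{b_j}$, the first summand can supply at most $K-3b_j$ factors $\eta_i$. Each remaining factor $\eta_i$ is accompanied by $Z_i-U_j$. Therefore $(Z_i-U_j)^{(a_i+3b_j-K)_+}$ divides $f$.

It follows that
$$
f=g\cdot\prod_{i<i'}(Z_i-Z_{i'})^{2a_i}\prod_{j<j'}(U_j-U_{j'})^{2b_j}\prod_{i,j}(Z_i-U_j)^{(a_i+3b_j-K)_+}
$$
for a nonzero polynomial $g$. Both $f$ and the displayed product are symmetric in the $Z_i$ of any given charge and in the $U_j$ of any given charge, and hence so is $g$. Use the lexicographic order with $Z_1>\dots>Z_s>U_1>\dots>U_{s'}$, and let $\prod_iZ_i^{r_i}\prod_jU_j^{r'_j}$ be the leading monomial of $g$. By symmetry, its exponents weakly decrease along each group of equal charges. The leading monomial of $f$, multiplied by $\prod_iz_i^{2a_i}\prod_ju_j^{3b_j}$, is $\prod_iz_i^{m_i}\prod_ju_j^{n_j}$ with $m_i$ and $n_j$ given by \eqref{eq:excess}.
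\end{proof}

\subsection{Spanning set}

Suppose that the vectors $Bv_{k\Lambda_0}$ with $B$ admissible do not span $L(k\Lambda_0)/\sm L(k\Lambda_0)$ in some degree $d$. As $L(k\Lambda_0)$ is a direct summand of $V^{\otimes k}$, there is then a functional $\ell\in\mathcal D_{k,d}$ which annihilates all these vectors but does not vanish on $L(k\Lambda_0)$. Rescale $\ell$ and define $h$, $P^\flat$, $\mu$ and $R$ as in Section \ref{sec:relations}. By Lemma \ref{lem:relations}, we can apply Lemma \ref{lem:gordon} to $R$. We obtain an admissible monomial $B$ as in \eqref{eq:monomial}, with
$$
\sum_jb_j=\mu,\qquad2\sum_ia_i+3\sum_jb_j=h .
$$

In \eqref{eq:lowest} take $n=s+s'$, and set $x_i=0$ for $i\leq s$ and $y_i=0$ for $i>s$. Compare the coefficients of the monomial
$$
\prod_{i=1}^sy_i^{a_i}z_i^{m_i}\prod_{j=1}^{s'}x_{s+j}^{3b_j}z_{s+j}^{n_j},
$$
which has weight $h$. By \eqref{eq:tauk} and Definition \ref{def:TW}, its coefficient on the left is $\ell(Bv_{k\Lambda_0})$. The right-hand side is
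$$
P^\flat\Big(\sum_{i=1}^sy_i\delta(z_i)+\sum_{j=1}^{s'}x_{s+j}^2\delta(z_{s+j}),\ \sum_{j=1}^{s'}x_{s+j}^3\delta(z_{s+j})\Big).
$$
Our monomial has total degree $3\mu$ in the variables $x$, and every monomial of $P^\flat$ has $w$-length at least $\mu$. So only $R$ contributes, and the terms $x_{s+j}^2\delta(z_{s+j})$ play no role. The coefficient on the right is therefore the nonzero coefficient provided by Lemma \ref{lem:gordon}, with $\eta_i=y_i$, $\sigma_j=x_{s+j}^3$ and $u_j=z_{s+j}$.

Thus $\ell(Bv_{k\Lambda_0})$ is a unit of $\OO$, contrary to the choice of $\ell$. Hence the vectors $Bv_{k\Lambda_0}$ span $L(k\Lambda_0)$ modulo $\sm L(k\Lambda_0)$. By induction on the degree, the vectors \eqref{eq:vectors} span $L(k\Lambda_0)$.

\subsection{Linear independence}

Fix charges satisfying \eqref{eq:c1}, and put
$$
N_l=\#\{i:a_i\geq l\},\qquad M_l=\#\{j:b_j\geq l\}.
$$
Then
\begin{align*}
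\sum_i\big(2a_i+4a_i(s-i)\big)&=2\sum_{i,i'}\min(a_i,a_{i'})=2\sum_{l=1}^KN_l^2,\\
\sum_j\big(3b_j+4b_j(s'-j)\big)&=2\sum_{j,j'}\min(b_j,b_{j'})+\sum_jb_j=\sum_{l=1}^c(2M_l^2+M_l).
\end{align*}
For $a\leq K$ and $b\leq c$, the number $(a+3b-K)_+$ counts the integers not exceeding $a$ in the union of the triples $\{k-3l,k-3l+1,k-3l+2\}$, $1\leq l\leq b$. Therefore
$$
\sum_{i,j}(a_i+3b_j-K)_+=\sum_{l=1}^cM_l\,(N_{k-3l}+N_{k-3l+1}+N_{k-3l+2}).
$$
So $\sum_im_i^\circ+\sum_jn_j^\circ$ is the exponent of $q$ in the numerator of \eqref{eq:Z}. Summing over the $r_i$ and $r'_j$ in \eqref{eq:excess} produces the denominator. Hence $Z_k(q)$ is the generating function of the admissible monomials by degree.

By Theorem \ref{thm:identity}, the generating function of the family \eqref{eq:vectors} is
$$
\frac{Z_k(q)}{(q,q^5;q^6)_\infty}=\frac{\chi_k(q)}{(q,q^5;q^6)_\infty},
$$
which is the graded dimension of $L(k\Lambda_0)$. In each degree we thus have a spanning family whose cardinality equals the dimension. So the vectors \eqref{eq:vectors} form a basis. \qed

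\end{document}
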